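\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}\newcommand{\cB}{\mathcal B}
\newcommand{\bG}{\mathbf G}\newcommand{\fB}{\mathfrak B}\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}
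\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\len}{length}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Isom}{Isom}\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Rigidity of the basic locus]{Rigidity of the basic locus of Siegel and split unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $g\geq4$ the supersingular locus of the Siegel modular variety, regarded as an abstract reduced variety, has only modular symmetries. Its finite \'etale correspondences are Hecke correspondences, and its automorphism group at level $m\geq3$ is $\Sp_{2g}(\Z/m)/\{\pm1\}$. The assertion on correspondences also holds for the basic locus of split unitary Shimura varieties whose signature has greatest common divisor at least $3$. There is no restriction on the prime. The main step is to determine all automorphisms of a connected component of the reduced Rapoport--Zink space.
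\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Automorphisms and the basic locus}
Let $p$ be a prime and $k=\overline{\F}_p$. For $m\geq3$ prime to $p$, let $\cS_{g,m}$ be the reduced supersingular locus in the moduli space over $k$ of principally polarized abelian $g$-folds with symplectic level $m$ structure. It is uniformized by a Rapoport--Zink space, on which a $p$-adic group $J$ of quasi-isogenies acts.

Oort conjectured that a generic member of $\cS_{g,m}$ has automorphism group $\{\pm1\}$ once the level structure is forgotten. Viehmann \cite{Vi26} proved this, apart from two exceptions at $p=2$. Karemaker and Yu \cite{KY} gave another proof for odd $p$, and Shimada and Takamatsu \cite{ST} treated smaller strata. For split unitary Shimura varieties, Philippe, Schnelle and Viehmann \cite{PSV} proved the analogue and computed the generic stabilizer in $J$.

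These results describe how the given group $J$ acts. Here we ask whether the variety has any further symmetries, or whether it determines the group. The classical model for such a statement is Royden's theorem on Teichm\"uller space \cite{Roy}. Closer to our setting are the theorems of Berkovich \cite{Ber} and of R\'emy, Thuillier and Werner \cite{RTW} on Drinfeld half-spaces over local and finite fields, and the recent extension of the latter to Coxeter varieties \cite{Cox}. Rigidity of morphisms to the Siegel moduli space in characteristic $p$ is studied in \cite{Pos}. We know of no earlier result of this kind for the basic loci considered here. They are singular, reducible and covered by rational curves.

\subsection{Main results}
Consider a Siegel datum of genus $g$, or a split unitary datum of signature $(m_0,n_0-m_0)$, in which case we put $g=\gcd(m_0,n_0)$. For a sufficiently small level $K$ away from $p$, let $\cS_K$ be the reduced basic locus over $k$.

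\begin{theorem}\label{thm:global}
Assume $g\geq4$ in the Siegel case and $g\geq3$ in the split unitary case.
\begin{enumerate}
\item Let $T$ be a connected $k$-scheme with finite \'etale $k$-morphisms to $\cS_K$ and to $\cS_{K'}$. Then the image of $T$ in $\cS_K\times\cS_{K'}$ lies in a prime-to-$p$ Hecke correspondence.
\item In the Siegel case, change of level structure induces an isomorphism
\[\Sp_{2g}(\Z/m)/\{\pm1\}\overset{\sim}{\longrightarrow}\Aut_k(\cS_{g,m}).\]
\end{enumerate}
\end{theorem}

The morphisms in the theorem are not assumed to respect the universal abelian scheme, the Hodge bundle or any stratification. Nor are they assumed to extend to an infinitesimal neighbourhood in the Shimura variety.

We deduce Theorem \ref{thm:global} from a local statement. Let $\M$ be a connected component of the reduced Rapoport--Zink space of one of the following.
\begin{itemize}
\item[(L)] The $g$-th power, $g\geq3$, of a simple $p$-divisible group of any slope in $(0,1)$.
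\item[(S)] A principally polarized supersingular $p$-divisible group of dimension $g\geq4$.
\end{itemize}
Let $J^0\subset J$ be the subgroup of quasi-isogenies of height zero.

\begin{theorem}\label{thm:local}
We have
\[\Aut_k(\M)=J^0/\Z_p^\times,\]
except in case \textup{(L)} with slope $\frac12$, where $\Aut_k(\M)$ is the extension of this group of index two generated by Serre duality. Moreover, $\cO_\M$ has no non-zero $k$-derivation.
\end{theorem}

In particular, for slope different from $\frac12$ the group $\Gamma_{\mathrm{gen}}/\Z_p^\times$ computed in \cite{PSV} is an invariant of the scheme $\M$. It is the group of all automorphisms that are trivial on a given irreducible component.

The scheme structure is essential. The theorem fails for the perfection of $\M$, that is, for the affine Deligne--Lusztig variety (Example \ref{ex:perfect}). The bounds on $g$ say that the adjoint group of $J$ has rank at least two. We do not settle the case of rank one, see Remark \ref{rem:low}.

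The proof has two parts. First, quasi-isometric rigidity of buildings \cite{KL} reduces us to an automorphism that preserves every irreducible component, and such an automorphism fixes a certain $J^0$-orbit pointwise. Buildings play a similar role in \cite{Ber,RTW}. Second, we must pass from this discrete orbit to all of $\M$. To a map $f$ from a projective curve to $\M$ we attach a number $\tau(f)$, defined by $f^*\Omega_\M$ alone. We show that two distinct maps $f,f'$ agree in at most $\frac12(\tau(f)+\tau(f'))$ points. We then construct a dense family of curves, each meeting the orbit in more than $\tau(f)$ points.

Three older ideas enter the second part. They are the pencils of Moret-Bailly \cite{MB}, the principle that positive subbundles of a Lie algebra define infinitesimal subgroups, as used by R\"ossler \cite{Ros} and Yuan \cite{Yu}, and linear families of displays with constant Newton polygon, as in \cite{Oo}.

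\subsection{Overview of the paper}
Section \ref{sec:shimura} fixes the Shimura data. Section \ref{sec:RZ} describes $\M$ by Dieudonn\'e lattices and identifies it with the universal covering of the basic locus. Section \ref{sec:curves} contains the two estimates for curves and is the core of the paper. We prove Theorem \ref{thm:local} in Section \ref{sec:aut} and Theorem \ref{thm:global} in Section \ref{sec:global}.

\section{Siegel and split unitary Shimura varieties}\label{sec:shimura}
In the Siegel case let $\bG=\GSp_{2g}$. In the split unitary case we use the datum of \cite[\S2]{PSV}. Thus $L$ is an imaginary quadratic field in which $p$ splits, and $\mathbf D$ is a central division algebra over $L$ of degree $n_0$, split above $p$. The group $\bG$ is the group of unitary similitudes of an involution of the second kind on $\mathbf D$, of signature $(m_0,n_0-m_0)$. The level at $p$ is hyperspecial in both cases.

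For $K\subset\bG(\A_f^p)$ sufficiently small, the uniformization theorem \cite[Thm.~6.30]{RZ} gives
\begin{equation}\label{eq:unif}
\cS_K\cong I(\Q)\backslash\bigl(\M_\bG\times\bG(\A_f^p)/K\bigr).
\end{equation}
For these data it holds at all primes, including $p=2$. Here $\M_\bG$ is the reduced Rapoport--Zink space. The group $I$ is an inner form of $\bG$ with $I(\A_f^p)=\bG(\A_f^p)$, and $I(\mathbb R)$ is compact modulo its centre. We have $I(\Q_p)=J$ in the Siegel case and $I(\Q_p)=J\times\Q_p^\times$ in the unitary case.

The group $I(\Q_p)$ permutes the connected components of $\M_\bG$ transitively. These components are copies of the space $\M$ of type (S) or (L) respectively; for the unitary case see \cite[\S3]{PSV}. Each connected component of $\cS_K$ is the quotient of such a copy by a $p$-arithmetic subgroup of $I(\Q)$ acting freely. The \emph{Hecke correspondence} of $y\in\bG(\A_f^p)$ consists of the pairs $([M,x],[M,xy])$ in $\cS_K\times\cS_{K'}$.

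\section{The Rapoport--Zink space}\label{sec:RZ}
\subsection{Dieudonn\'e modules}
Let $W=W(k)$, with Frobenius $\sigma$. We use covariant Dieudonn\'e modules, so that $\Lie X=M/VM$. The Serre dual of $X$ is denoted by $X^t$.

Fix coprime integers $c,d\geq1$, with $c=d=1$ in case (S). Put $n=c+d$, $q=p^n$ and $\Z_q=W(\F_q)$. Let $N=N_1\oplus\dots\oplus N_g$ be the isocrystal in which $N_i$ is spanned by vectors $e_{i,l}$, $l\in\Z$, with
\[e_{i,l+n}=pe_{i,l},\qquad Fe_{i,l}=e_{i,l+c},\qquad Ve_{i,l}=e_{i,l+d}.\]
These vectors identify the $N_i$ with one another. The division algebra $D=\End(N_i,F)$ has the uniformizer $\pi\colon e_{i,l}\mapsto e_{i,l+1}$. It contains $\Z_q$, where $a$ acts on $e_{i,l}$ by $\sigma^{l/c}(a)$ and the exponent is read modulo $n$. For $x\in D$ we write $xE_{ij}$ for the corresponding map $N_j\to N_i$.

If $c=d=1$, put $i'=g+1-i$ and choose $\eta\in\Z_q^\times$ with $\sigma(\eta)=-\eta$. Define an alternating form on $N$ by $\langle e_{i,0},e_{i',1}\rangle=\eta$ for all $i$, all other pairs among the $e_{i,0},e_{j,1}$ being orthogonal. It satisfies $\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle$.

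Let $\Theta=c\Z_{\geq0}+d\Z_{\geq0}$, and let $M_0$ be the Dieudonn\'e lattice spanned by the $e_{i,l}$ with $l\in\Theta$. For a lattice $M\subset N$ put
\[\vol(M)=\len(M/M\cap M_0)-\len(M_0/M\cap M_0).\]
Volumes of lattices in $N_i$ are defined in the same way, relative to $M_0\cap N_i$.

Let $\cN$ be the Rapoport--Zink space over $k$ of the $p$-divisible group of $M_0$, without polarization. It is formally smooth, and its points over an algebraically closed field are the Dieudonn\'e lattices in the base change of $N$. Its tangent space at $M$ is $\Hom(VM/pM,M/VM)$. We realize $\M$ as the reduced closed subscheme of $\cN$ defined by $\vol(M)=0$ in case (L), and by $M=M^\vee$ in case (S).

In case (L) we have $J=\GL_g(D)$, and in case (S) $J$ is the subgroup of similitudes. The group $J^0$ consists of the elements that preserve volumes. In both cases $\pi\in J$, and $\pi$ lowers volumes by $g$. The operator
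\[\Phi=\pi^{-c}F\]
applies $\sigma$ to all coordinates. It induces a semilinear automorphism of the scheme $\M$, corresponding to a model over $\F_p$. In case (L) with $n=2$, duality induces an involution $\iota\colon M\mapsto M^\vee$ of the $k$-scheme $\M$.

\subsection{Irreducible components}
The quotient $J/\Q_p^\times$ is the group of $\Q_p$-points of an absolutely simple adjoint group $J^\ad$. Its Bruhat--Tits building $\cB$ has dimension $g-1$ in case (L) and $\lfloor g/2\rfloor$ in case (S).

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item The scheme $\M$ is locally of finite type. Its irreducible components are projective, of dimension $\frac12g(c-1)(d-1)+\binom g2cd$ in case \textup{(L)} and $\lfloor g^2/4\rfloor$ in case \textup{(S)}.
\item The group $J^0$ acts transitively on the irreducible components.
\item The stabilizer in $J^0$ of a component $C$ is the stabilizer of a vertex $x_C$ of $\cB$. It fixes no other point of $\cB$.
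\end{enumerate}
\end{theorem}
\begin{proof}
For (1) and (2) see \cite[Thm.~2.16, Prop.~2.32]{RZ}, together with \cite{Vi08} in case (L) and \cite{LO,HV} in case (S). By \cite[Thm.~A]{HZZ} the stabilizer is a very special parahoric subgroup. This gives (3), as $J^0$ is the kernel of the Kottwitz homomorphism.
\end{proof}

\subsection{Lines and coverings}
\begin{definition}
A \emph{line} over an algebraically closed field $k'\supset k$ is a pair of Dieudonn\'e lattices $M_-\subset M_+$ over $k'$, of volumes $-1$ and $1$, such that $F$ and $V$ kill $M_+/M_-$. In case (S) we also require $M_+=M_-^\vee$.
\end{definition}

The corresponding isogeny $X_-\to X_+$ has kernel $\alpha_p^2$. Dividing $X_-$ by the subgroups of order $p$ of this kernel gives a proper monomorphism, hence a closed immersion, $\ell\colon\PP^1_{k'}\to\M_{k'}$. Its points are the lattices strictly between $M_-$ and $M_+$. The isogenies $X_-\to X\to X_+$ exist along $\ell$. By Grothendieck--Messing theory, the tangent space of $\ell$ at $M$ is therefore
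\begin{equation}\label{eq:tangent}
\Hom(VM/VM_-,\,VM_+/VM)\subset\Hom(VM/pM,\,M/VM).
\end{equation}

By a \emph{covering} we mean a locally constant \'etale sheaf of sets, possibly infinite.

\begin{lemma}\label{lem:sc}
The scheme $\M$ is connected and all its coverings are trivial.
\end{lemma}
\begin{proof}
Let $B_r\subset\M$ be the projective subscheme on which $\len(M/M\cap M_0)\leq r$. Given a line, let $U$ be the image of $M_+\cap M_0$ in $M_+/M_-$. The length is constant on the line unless $\dim U=1$, in which case it drops by one at a single point. So a line with two points in $B_r$ lies in $B_r$, and a line meeting $B_{r-1}$ lies in $B_r$.

Let $M\in B_r\setminus B_{r-1}$. A line through $M$ meets $B_{r-1}$ exactly when $U$ is a complement to $M/M_-$, that is, when
\begin{equation}\label{eq:down}
M\cap M_0\subset M_-\subset M\subset M_+\subset M+M_0.
\end{equation}
Conversely, let $M_\pm$ be Dieudonn\'e lattices of volumes $\pm1$ satisfying \eqref{eq:down}. Then $M_+/M_-=M/M_-\oplus U$ is killed by $F$ and $V$. The choices of $M_-$ form a non-empty projective space, and so do those of $M_+$. In case (S) one choice determines the other. Hence the lines through $M$ that meet $B_{r-1}$ form a non-empty connected family. In particular all $B_r$ are connected.

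Let $\mathcal F$ be a covering of $\M$. As $B_0$ is a point, it suffices to extend any section $s$ of $\mathcal F$ over $B_{r-1}$ to $B_r$. Let $Q$ be the reduced projective scheme of pairs $(\ell,M')$ with $M'\in\ell\cap B_{r-1}$. Let $P$ be that of triples $(\ell,M',M)$ with in addition $M\in\ell$. Pull back $\mathcal F$ to $P$ along the projection to $M$. The reduced fibres of $P\to Q$ are projective lines. By proper base change \cite[XII, Thm.~5.1(i)]{SGA4}, the section given by $s$ on the locus $M=M'$ extends uniquely to $P$.

We thus have a section on the source of the proper surjection $P\sqcup B_{r-1}\to B_r$. It is constant on the fibres over $B_{r-1}$ by the first paragraph. It is constant on the other fibres because they are connected. By proper base change again, it descends to $B_r$.
\end{proof}

\section{Curves in the Rapoport--Zink space}\label{sec:curves}
\subsection{The tangent slope}
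Curves are smooth, projective and connected over $k$. A \emph{cover} is a finite surjective morphism of curves, possibly inseparable.

\begin{definition}
Let $Z$ be a curve and $f\colon Z\to\M$ a morphism. The \emph{tangent slope} $\tau(f)$ is the supremum of $0$ and the numbers $\deg\cL/\deg\nu$. Here $\nu\colon Z'\to Z$ runs over all covers, and $\cL$ over the line bundles on $Z'$ that admit a non-zero map $(f\nu)^*\Omega_{\M/k}\to\cL^{-1}$.
\end{definition}

We have $\tau(f\nu)=\deg(\nu)\tau(f)$. Also $\tau(\varphi f)=\tau(f)$ for every $\varphi\in\Aut_k(\M)$, and $\tau$ is invariant under Galois conjugation. The results of this section are the following.

\begin{proposition}\label{prop:liouville}
Let $f\neq f'$ be morphisms from a curve $Z$ to $\M$. Then
\[\#\{z\in Z(k)\mid f(z)=f'(z)\}\leq\tfrac12\bigl(\tau(f)+\tau(f')\bigr).\]
\end{proposition}

\begin{proposition}\label{prop:curves}
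Consider the morphisms $f$ from curves $Z$ to $\M$ for which there is a finite set $\Sigma\subset Z(k)$ with $f(\Sigma)\subset J^0M_0$ and $\#\Sigma>\tau(f)$. The union of their images is dense in $\M$.
\end{proposition}

Before proving them, we record the consequence that we need.

\begin{corollary}\label{cor:rigid}
A $k$-automorphism of $\M$ that fixes every point of $J^0M_0$ is the identity. A derivation of $\cO_\M$ that vanishes at these points is zero.
\end{corollary}
\begin{proof}
Let $(f,\Sigma)$ be as in Proposition \ref{prop:curves}. If $\varphi$ is such an automorphism, then $f$ and $\varphi f$ have the same tangent slope and agree on $\Sigma$. So $\varphi f=f$ by Proposition \ref{prop:liouville}. Such a derivation gives a map $f^*\Omega_{\M/k}\to\cO_Z(-\Sigma)$, which is zero since $\#\Sigma>\tau(f)$. Both claims follow by density, as $\M$ is reduced and separated.
\end{proof}

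\subsection{Coincidences of two curves}
For a non-zero vector bundle $E$ on a curve $Z$, let $\mu(E)$ be the supremum of $\deg\cL/\deg\nu$ over all covers $\nu$ and all line bundles $\cL\subset\nu^*E$. Then $\mu(E^{(p)})=p\mu(E)$, and $\mu$ is monotone under inclusions. Moreover
\begin{equation}\label{eq:mu}
\mu(E)\geq\deg E/\rk E.
\end{equation}
Indeed, by Riemann--Roch $E^{(p^j)}$ contains a line bundle of degree $p^j\deg E/\rk E-O(1)$.

Let $X$ be a $p$-divisible group over $Z$ with all slopes in $(0,1)$. Let $H=H(X)$ be the value on $Z$ of its covariant Dieudonn\'e crystal. It carries a connection, maps $F\colon H^{(p)}\to H$ and $V\colon H\to H^{(p)}$, and an exact sequence $0\to\omega_{X^t}\to H\to\Lie X\to0$. We have $H(X^t)=H^\vee$, and there are isomorphisms
\begin{equation}\label{eq:zip}
F\colon(\Lie X)^{(p)}\overset{\sim}{\longrightarrow}\ker V,\qquad V\colon H/\ker V\overset{\sim}{\longrightarrow}\omega_{X^t}^{(p)}.
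\end{equation}
Applied to $X$ and $X^t$, the first one gives an embedding as a subbundle
\begin{equation}\label{eq:embed}
(\Lie X\otimes\Lie X^t)^{(p)}\subset H\otimes H^\vee.
\end{equation}
Put $\soc H=\omega_{X^t}\cap\ker V$ and $s(X)=\mu(\soc H)$. Let $M$ be the Dieudonn\'e module of $X$ at a geometric generic point. At that point $\soc H$ is the common kernel of $F$ and $V$ on $M/pM$, and $\soc H^\vee$ is the annihilator of $FM+VM$. Both are non-zero.

\begin{lemma}\label{lem:hom}
Let $u\colon X\to X'$ be a homomorphism of two such groups. Suppose that $H(u)$ is non-zero and vanishes at the points of a finite set $\Sigma$. Then there are $a,b\geq0$ with
\[p^{a+b+1}\,\#\Sigma\leq p^as(X^t)+p^bs(X').\]
\end{lemma}
\begin{proof}
Write $\bar u=H(u)\colon H\to H'$. This is a horizontal section of $\mathcal Hom(H,H')$, so its order of vanishing at any point is divisible by $p$.

On $H'$ the maps $F$ and $V$ are nilpotent, with $FV=VF=0$. Let $a$ be maximal with $F^a\bar u\neq0$. If $a>0$ put $b=0$, and otherwise let $b$ be maximal with $V^b\bar u\neq0$. We obtain a non-zero map $w\colon H^{(p^a)}\to H'^{(p^b)}$, equal to $F^a\circ\bar u^{(p^a)}$ or to $\bar u^{(p^b)}\circ V^b$. It vanishes to order at least $p^{a+b+1}$ on $\Sigma$. Its composites with $F$ and $V$ on either side are zero. Hence it factors through a map
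\[\bigl((\soc H^\vee)^\vee\bigr)^{(p^a)}\longrightarrow(\soc H')^{(p^b)}(-p^{a+b+1}\Sigma).\]
Let $\lambda$ be the degree of the image divided by its rank. By \eqref{eq:mu} we have $-\lambda\leq p^as(X^t)$ and $\lambda+p^{a+b+1}\#\Sigma\leq p^bs(X')$. Add the two inequalities.
\end{proof}

Now let $f\colon Z\to\M$ be a morphism and let $X=X_f$ be the pullback of the universal group. The inclusion $\M\subset\cN$ gives a surjection
\begin{equation}\label{eq:KS}
(\Lie X\otimes\Lie X^t)^\vee\twoheadrightarrow f^*\Omega_{\M/k}.
\end{equation}
In particular $\tau(f)\leq\max\{0,\mu(\Lie X\otimes\Lie X^t)\}$.

For a second morphism $f'$, let $\rho\colon X_f\to X_{f'}$ be the canonical quasi-isogeny. Let $r$ be minimal with $p^rM\subset M'$, where $M$ and $M'$ are the lattices at the geometric generic point. By \cite[Prop.~2.9]{RZ}, the map $u_{f,f'}=p^r\rho$ is a homomorphism over $Z$. By minimality $H(u_{f,f'})\neq0$. Taking one of the two morphisms constant and $\Sigma=\emptyset$, Lemma \ref{lem:hom} shows that
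\begin{equation}\label{eq:nonneg}
s(X_f)\geq0\quad\text{and}\quad s(X_f^t)\geq0.
\end{equation}
The next lemma bounds these numbers by a quantity that depends only on the scheme $\M$.

\begin{lemma}\label{lem:intrinsic}
For $X=X_f$ we have $s(X)+s(X^t)\leq p\,\tau(f)$.
\end{lemma}
\begin{proof}
We may assume that the left side is positive. Take line subbundles $\cL_1\subset\soc H$ and $\cL_2\subset\soc H^\vee$ on a cover, with normalized degrees close to $s(X)$ and $s(X^t)$. In case (S) we let them correspond under the polarization. By \eqref{eq:nonneg} we may assume
\begin{equation}\label{eq:pos}
p\deg\cL_1+\deg\cL_2>0,\qquad\deg\cL_1+p\deg\cL_2>0.
\end{equation}
At the geometric generic point, define Dieudonn\'e lattices $M_-\subset M\subset M_+$ by $\cL_1=pM_+/pM$ and $\cL_2=(M/M_-)^\vee$. In case (S) they are dual to each other.

We claim that they form a line. The bundle $\cL_1$ lies in $\omega_{X^t}$ and in $\ker V$, and $\cL_2$ annihilates both. So the inverses of the isomorphisms \eqref{eq:zip} give maps
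\[\cL_1^{p}\to H/\ker V\to\cL_2^{-1},\qquad\cL_1\to(\Lie X)^{(p)}\to\cL_2^{-p}.\]
Both composites vanish by \eqref{eq:pos}. This says that $FM_+=V^{-1}pM_+$ and $VM_+=F^{-1}pM_+$ lie in $M_-$, as claimed.

After a further cover, the tangent direction \eqref{eq:tangent} of this line extends to a line subbundle $\mathcal T\subset\Lie X\otimes\Lie X^t$. The embedding \eqref{eq:embed} identifies $\mathcal T^p$ with $\cL_1\otimes\cL_2$ generically, hence everywhere, as both are subbundles. The line lies in $\M$, so the map $(\Lie X\otimes\Lie X^t)^\vee\to\mathcal T^{-1}$ factors through \eqref{eq:KS} generically. It then does so everywhere, since $\mathcal T^{-1}$ is torsion-free. Thus the normalized degree of $\cL_1\otimes\cL_2$ is at most $p\,\tau(f)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liouville}]
Let $\Sigma$ be the finite set on which $f$ and $f'$ agree. The generic lattices $M$ and $M'$ are distinct and have the same volume, so $u_{f,f'}=p^r\rho$ with $r\geq1$. At points of $\Sigma$ the map $\rho$ is an isomorphism, so $H(u_{f,f'})$ vanishes there. Lemma \ref{lem:hom} and \eqref{eq:nonneg} give
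\[p\,\#\Sigma\leq s(X_f^t)+s(X_{f'}).\]
Add the same inequality with $f$ and $f'$ exchanged, and apply Lemma \ref{lem:intrinsic}.
\end{proof}

\subsection{Construction of curves of small slope}
The lattice $M_0$ has the basis $\fB=\fB'\sqcup\fB''$, where
\[\fB'=\{e_{i,ac}\mid 1\leq i\leq g,\ 0\leq a<d\},\qquad\fB''=\{e_{i,bd}\mid1\leq i\leq g,\ 1\leq b\leq c\}.\]
These two sets give bases of $M_0/VM_0$ and $VM_0/pM_0$. There is a permutation $x\mapsto x^+$ of $\fB$ with $Fx=x^+$ for $x\in\fB'$ and $Fx=px^+$ for $x\in\fB''$. We give $e_{i,l}$ the \emph{weight} $w(e_{i,l})=l-i(cd+1)$.

Let $A\subset\Hom(VM_0/pM_0,M_0/VM_0)$ be the space of matrices $t=(t_{yx})_{y\in\fB',x\in\fB''}$ with $t_{yx}=0$ unless $w(y)>w(x)$. For $y=e_{i,ac}$ and $x=e_{j,bd}$ this inequality means that $i<j$, or that $i=j$ and $ac>bd$. In case (S) we write $t_{ij}$ for $t_{yx}$ and also impose $t_{ij}=t_{j'i'}$.

Exactly $\frac12(c-1)(d-1)$ pairs $(a,b)$ satisfy $ac>bd$. The involution $(i,j)\mapsto(j',i')$ has $\lfloor g^2/4\rfloor$ orbits on the pairs $i<j$. Hence $\dim A=\dim\M$ in both cases.

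Regard $A$ as an affine space. Let $T_t$ kill $\fB'$ and send $x\in\fB''$ to $\sum_y[t_{yx}]y$. Then $T_t^2=0$, and in case (S) the map $1+T_t$ is symplectic. The operators
\[F_t=(1+T_t)F,\qquad V_t^{-1}=(1+T_t)V^{-1}\]
define a display over $A$. Its Kodaira--Spencer map at $0$ is, up to sign, the given inclusion of $A$ \cite[\S2.2]{Zi}.

Let $t$ be a point of $A$ over an algebraically closed field. Over that field there is a linear automorphism $u$ of $N$ such that
\begin{equation}\label{eq:lang}
Fu=uF_t\quad\text{and}\quad u-1\text{ strictly raises weights}.
\end{equation}
To see this, filter $\End(N)$ by the amount by which weights are raised. Conjugation by $F$ acts on each graded piece by a $\sigma$-linear bijection $\theta$, and $\theta-1$ is surjective. As $T_t$ strictly raises weights, the equation $u^{-1}FuF^{-1}=1+T_t$ can be solved by successive approximation.

So the display is nilpotent and defines an isoclinic $p$-divisible group $Y$ over $A$. Let $\tilde A$ be the connected universal pro-finite \'etale cover of $A$. By \cite[Prop.~3.1]{OZ}, an isoclinic group over $A$ becomes isogenous to a constant one over $\tilde A$. We normalize the quasi-isogeny to be the identity of $M_0$ at a point $\tilde0$ above $0$, and obtain a morphism $\tilde A\to\cN$.

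Over the perfection of $\tilde A$, maps between constant isoclinic isocrystals of equal slope are constant. Hence the quasi-isogeny respects the form in case (S), and it sends the subdisplay spanned by $\fB\cap N_1$ into $N_1$. In particular the morphism lands in $\M$. It descends to a morphism
\[h\colon A'\to\M\]
from a connected finite \'etale cover $A'$ of $A$. We choose $A'$ so large that the basis $\fB$ of $H(Y)$ over $\tilde A$ descends to a basis of $H(X_h)$ over $A'$. All points of $A'$ above $0$ map to $J^0M_0$.

\begin{lemma}\label{lem:C0}
The closure $C_0$ of $h(A')$ is an irreducible component of $\M$ containing $M_0$. Every $M\in C_0(k)$ satisfies $\vol(M\cap N_1)\geq0$. The completion of $\M$ at $M_0$ has a smooth irreducible component with tangent space $A$.
\end{lemma}
\begin{proof}
The map $h$ is unramified at the image of $\tilde0$, and $\dim A=\dim\M$. This gives the first and last claims. On $h(A')$ the lattice $M\cap N_1$ comes from the subdisplay above. Its volume is zero because heights of quasi-isogenies are locally constant. For large $r$ and $M\in C_0$, the number $\vol(M\cap N_1)$ differs by a constant from the length of $p^{-r}M_0/(M+(p^{-r}M_0\cap N_1))$. So it is upper semicontinuous.
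\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
Fix $0\neq t\in A(k)$ and consider the line $z\mapsto zt$ in $A$. Let $Z^\circ$ be a connected component of its preimage in $A'$, of degree $\delta$ over $\A^1$. Let $Z$ be its smooth compactification and $f\colon Z\to C_0$ the extension of $h$. The fibre $\Sigma$ over $z=0$ has $\delta$ points, and $f(\Sigma)\subset J^0M_0$. These curves cover $h(A')$, and $J^0$ is transitive on components. So it suffices to show that $\tau(f)<\delta$. For this we bound the poles of the basis $\fB$ of $H=H(X_f)$.

\emph{Step 1: norms at a pole.} Let $K$ be a completed algebraic closure of the function field of $Z$ at a pole of $z$. Normalize logarithms by $\log|z|=1$, and put $N^+=N\otimes_WW(\cO_K)$. For $v=\sum[a_{i,l}]e_{i,l}$ in $N\otimes_WW(K)$ put
\[|v|=\sup|a_{i,l}|,\qquad|v|_r=\max\{|a_{i,l}|:w(e_{i,l})\leq r\}.\]
For $a\in K^\times$ we have $|v|\leq|a|$ if and only if $v\in[a]N^+$. The same holds for $|v|_r$ modulo terms of weight greater than $r$. So the $|\cdot|_r$ are ultrametric. They are finite, and $|Fv|_{r+c}=|v|_r^p$ and $|pv|_{r+n}=|v|_r$.

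Let $u$ be as in \eqref{eq:lang} for the point $zt\in A(K)$. The lattice $M$ of $f$ over $K$ has the basis $\gamma u\fB$ for some $\gamma\in\GL_g(D)$, and this basis reduces to the given basis of $H$. The element $\gamma$ preserves $N^+$. The Dieudonn\'e module of $X_f$ over $\cO_K$ is a free $W(\cO_K)$-module $M^+$ with
\[M^+[1/p]=N^+,\qquad M^+\otimes W(K)=M,\qquad M^+/p=H\otimes\cO_K.\]
Thus $M^+=M\cap N^+$. It follows that the section $x\in\fB$ of $H$ has norm at most $|ux|$ with respect to $H\otimes\cO_K$.

\emph{Step 2: we have $\log|ux|<1/(p-1)$ for all $x\in\fB$.} Write $Fx=p^\epsilon x^+$. Equation \eqref{eq:lang} reads
\[F(ux)=p^\epsilon\Bigl(ux^++\sum_y[zt_{yx^+}]\,uy\Bigr),\]
where the sum is empty if $x^+\in\fB'$. For $r\geq0$ put $\beta_x=\log|ux|_{w(x)+r}$. Only those $y$ with $w(y)>w(x^+)$ occur in the sum, so
\begin{equation}\label{eq:rec}
p\beta_x\leq\max\bigl(\{\beta_{x^+}\}\cup\{1+\beta_y\mid t_{yx^+}\neq0\}\bigr).
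\end{equation}
Taking the maximum over $x$ gives $\beta_x\leq1/(p-1)$. Now let $r\to\infty$. The same bound and \eqref{eq:rec} then hold for $\beta_x=\log|ux|$.

Call $x$ extremal if $\beta_x=1/(p-1)$. In that case \eqref{eq:rec} shows that $x^+\in\fB''$, and that $t_{yx^+}\neq0$ for some extremal $y\in\fB'$. Suppose there is an extremal element. Then there is one in $\fB'\cap N_i$, say $x$, and we take $i$ minimal. Let $y\in N_j$ be as above. Since $x^+$ and $y^+$ lie in $\fB''$, we have
\[x=e_{i,(d-1)c},\qquad x^+=e_{i,cd},\qquad y=e_{j,(d-1)c}.\]
Then $w(y)>w(x^+)$ forces $j<i$, a contradiction.

\emph{Step 3: conclusion.} Give the dual vectors $e_{i,l}^*$ the opposite weights. The contragredient of $u$ satisfies an equation of the form \eqref{eq:lang}, with $T_{zt}$ replaced by minus its transpose, which again raises weights. Step 1 and the first half of Step 2 therefore show that the dual basis of $H^\vee$ has logarithmic norms at most $1/(p-1)$.

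Consequently the induced basis of $H\otimes H^\vee$ over $Z^\circ$ has poles bounded by an effective divisor $E$ with $\deg E<2\delta/(p-1)$. The bundle $H\otimes H^\vee$ is self-dual, so it embeds into a sum of copies of $\cO(E)$. By \eqref{eq:embed} and \eqref{eq:KS},
\[\tau(f)\leq\frac{\deg E}{p}<\frac{2\delta}{p(p-1)}\leq\delta.\qedhere\]
\end{proof}

\section{Automorphisms of the Rapoport--Zink space}\label{sec:aut}
Let $G$ be the group $J^0/\Z_p^\times$, extended by $\iota$ in case (L) with $n=2$. In this section, components are irreducible components and stabilizers are taken in $J^0$.

\subsection{The action on the building}
Since $\dim\cB\geq2$, the following two theorems apply.

\begin{theorem}\label{thm:KL}
\begin{enumerate}
\item \textup{(Kleiner--Leeb \cite[Thm.~1.1.3]{KL}.)} Every self-quasi-isometry of $\cB$ is at bounded distance from a unique isometry. The bound depends only on the quasi-isometry constants.
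\item \textup{(Tits \cite[\S\S5.8--5.10]{Ti}, applied to the building at infinity.)} The isometry group $\Isom(\cB)$ is the automorphism group of the $\Q_p$-group $J^\ad$.
\end{enumerate}
\end{theorem}

In (2) we have used that $\Q_p$ has no non-trivial field automorphism. Thus $\Isom(\cB)=J/\Q_p^\times$, except in case (L) with $D\cong D^{\mathrm{op}}$, that is, with $n=2$. In that case there is one further coset, consisting of outer automorphisms. The subgroup $J^0/\Z_p^\times$ is normal in $\Isom(\cB)$, because it is the kernel of the volume character $J/\Q_p^\times\to\Z/gn$, which outer automorphisms invert.

\begin{proposition}\label{prop:building}
Let $\varphi$ be a homeomorphism of $\M$. There are $\gamma\in G$ and $0\leq j<n$ such that $\Phi^j\gamma\varphi$ preserves every component. The only element of $G$ preserving every component is the identity.
\end{proposition}
\begin{proof}
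Form the graph whose vertices are the components, joined when they meet. It is connected and locally finite. By Theorem \ref{thm:known}, $J^0/\Z_p^\times$ acts properly and cocompactly on this graph and on $\cB$. So $C\mapsto x_C$ is a quasi-isometry. Theorem \ref{thm:KL} now gives a homomorphism $\varphi\mapsto\bar\varphi$ from the homeomorphism group of $\M$ to $\Isom(\cB)$, such that $\bar\varphi(x_C)$ and $x_{\varphi C}$ are at uniformly bounded distance.

On $J^0$ this homomorphism is the natural one. An element of $\Isom(\cB)$ is determined by how it conjugates $J^0/\Z_p^\times$. Hence $\bar\Phi=\pi^{-c}$, and $\bar\iota$ is outer. In particular $G$ embeds into $\Isom(\cB)$, which proves the last claim.

Let $\mathcal K$ be the kernel. An orbit $\mathcal KC$ is bounded, hence finite. Since $J^0$ normalizes $\mathcal K$ and is transitive on components, the stabilizer of the set $\mathcal KC$ contains $\Stab(C)$ and is transitive on $\mathcal KC$. This stabilizer is bounded, so it fixes a point of $\cB$. By Theorem \ref{thm:known}(3) that point is $x_C$, and the stabilizer equals $\Stab(C)$. Thus $\mathcal K$ preserves every component.

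Let $\varphi$ be arbitrary. For $a\in\Stab(C)$, normality gives $\varphi a\varphi^{-1}\in a'\mathcal K$ for some $a'\in J^0$. Then $a'$ stabilizes $\varphi C$. So $\Stab(C)$ fixes $\bar\varphi^{-1}(x_{\varphi C})$, and therefore $\bar\varphi(x_C)=x_{\varphi C}$.

After multiplying $\varphi$ by an element of $G$, we may thus assume that $\bar\varphi$ comes from an element of $J$ that fixes $x_C$. Such an element changes volumes by a multiple of $g$. In case (S) this holds for every similitude. In case (L) it holds because a vertex stabilizer in $J$ is conjugate to $\GL_g(\cO_D)\pi^\Z$. So the element lies in $J^0\pi^\Z$. Finally $\pi^n=p$ and $c$ is prime to $n$, so $\bar\Phi$ generates the image of $\pi^\Z$.
\end{proof}

\subsection{A distinguished orbit}
\begin{proposition}\label{prop:point}
No other point of $\M(k)$ lies on exactly the same components as $M_0$. Hence a homeomorphism preserving every component fixes every point of $J^0M_0$.
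\end{proposition}
\begin{proof}
Let $\mathcal Y$ be the set of points lying on exactly the same components as $M_0$. For $M\in\mathcal Y$ put $M_i=M\cap N_i$, $1\leq i\leq g$. Permutations of the $N_i$ stabilize $M_0$; in case (S) we use those commuting with $i\mapsto i'$. Apply Lemma \ref{lem:C0} to the translates of $C_0$ under these permutations. This gives $\vol(M_i)\geq0$ for all $i$ in case (L), and for all $i\neq i'$ in case (S).

In case (S), the Dieudonn\'e lattices in $N_i$ are totally ordered. So $M$ contains $M_0\cap N_i$ for all $i\neq i'$. If $g$ is even, this gives $M=M_0$. If $g$ is odd, these lattices span a self-dual orthogonal summand of $M$. Its complement is the unique self-dual Dieudonn\'e lattice in the middle $N_i$, so again $M=M_0$.

In case (L), comparing volumes shows that $M=\bigoplus M_i$ and $\vol(M_i)=0$. Thus every member of $\mathcal Y$ is split. Let $M,M'\in\mathcal Y$, let $i\neq j$, and let $x\in D$ satisfy $xM_j\subset M_i$. Then $1+xE_{ij}$ fixes $M$. It therefore permutes the components through $M$ and preserves $\mathcal Y$. So $(1+xE_{ij})M'$ is split, which means that $xM'_j\subset M'_i$. The set $\{x\in D\mid xM_j\subset M_i\}$ is thus independent of $M\in\mathcal Y$, and equals $R=\End(M_0\cap N_1,F)$. As $1\in R$, all $M_i$ are the same lattice, and its endomorphism ring is $R$.

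The ring $R$ contains $\Z_q$, which acts on $N_1$ through $n$ distinct embeddings. So $M_1$ is spanned by the $e_{1,l}$ with $l$ in a set $\Xi$ satisfying $\Xi+\Theta=\Xi$. Put $e=cd-c-d$. The semigroup $\Theta$ is symmetric: $l\notin\Theta$ if and only if $e-l\in\Theta$. In particular $e\notin\Theta$, so $\pi^e\notin R$. Hence there is an $a\in\Xi$ with $a+e\notin\Xi$. For any $l\in\Xi$ we get $a+e-l\notin\Theta$, and so $l-a\in\Theta$. Thus $\Xi=a+\Theta$, and $\vol(M_1)=0$ forces $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{prop:point} and Corollary \ref{cor:rigid}, a $k$-automorphism preserving every component is the identity. In view of Proposition \ref{prop:building}, the equality $\Aut_k(\M)=G$ follows once we exclude the following situation: $\varphi\in\Aut_k(\M)$, $0<j<n$, and $\psi=\Phi^j\varphi$ preserves every component.

In this situation the commutators of $\psi$ with elements of $J^0$ are $k$-linear and preserve every component. So $\psi$ commutes with $J^0$. Choose $\Lambda=\bigoplus\Lambda_i$ in $\M$, with each $\Lambda_i$ spanned by the $e_{i,l}$ for $l\geq l_i$. In case (S) take $\Lambda=M_0$. We claim that $\psi$ fixes $\Lambda$, and hence every point of $J^0\Lambda$. In case (S) this is Proposition \ref{prop:point}. In case (L) the lattices fixed by $\Stab(\Lambda)\cong\GL_g(\cO_D)$ are the $\pi^r\Lambda$, and only $\Lambda$ has volume zero.

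Let $\ell\colon\PP^1\to\M$ be the line given by
\[M_-=\Lambda_1\oplus\dots\oplus\Lambda_{g-1}\oplus\pi\Lambda_g,\qquad M_+=\pi^{-1}\Lambda_1\oplus\Lambda_2\oplus\dots\oplus\Lambda_g.\]
The elements $1+\pi^{-1}aE_{1g}$ with $a\in\Z_q$ lie in $J^0$, also in case (S). They move $\Lambda$ to $q$ distinct points of $\ell$, all fixed by $\psi$.

We have $\tau(\ell)\leq2$. Indeed, $\Lie X_\ell$ has the subbundle $(\Lie X_-\otimes\cO)/\cO(-1)$, which is the sum of $\cO(1)$ and a trivial bundle. The quotient has fibres $M/M_-$ and embeds into the trivial bundle with fibre $M_+/M_-$. So all summands of $\Lie X_\ell$ have degree at most one. The same holds for $\Lie X_\ell^t$, since the dual family is again a line.

On $k$-points, $\Phi$ agrees with the relative Frobenius $\mathrm{Fr}$ of $\M$. So the $k$-morphism $f'=\mathrm{Fr}^j\circ\varphi\circ\ell$ agrees with $\ell$ in at least $q$ points. It is the composite of the Frobenius of $\PP^1$ of degree $p^j$ with a Galois conjugate of $\varphi\circ\ell$. Hence $f'\neq\ell$ and $\tau(f')\leq2p^j$. Proposition \ref{prop:liouville} gives $p^n\leq1+p^j$, which is impossible for $0<j<n$.

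It remains to treat a derivation $\partial$. It extends to the completed local ring at $M_0$, which is reduced. A derivation of a reduced noetherian ring preserves each minimal prime: such a prime is the annihilator of an element $b$, and $ab=0$ implies $\partial(a)b^2=0$. By Lemma \ref{lem:C0}, the value $\theta$ of $\partial$ at $M_0$ therefore lies in $A$. The same holds for all conjugates of $\theta$ under $\Stab(M_0)$.

Conjugating by the permutation $i\mapsto g+1-i$ shows that $\theta$ is block diagonal. In case (S) this gives $\theta=0$. In case (L) let $\theta_i$ be the diagonal blocks. Conjugating by $1+aE_{ij}$ with $i>j$ gives $a\theta_j=\theta_ia$ for all $a\in\Z_q$. So the blocks are equal and commute with $\Z_q$. They vanish, because $\Z_q$ acts on $\fB'$ and $\fB''$ through disjoint sets of embeddings. The same argument applies at each point of $J^0M_0$, and Corollary \ref{cor:rigid} gives $\partial=0$.
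\end{proof}

\section{Correspondences of the basic locus}\label{sec:global}
We now return to the notation of Section \ref{sec:shimura}.

\begin{proof}[Proof of Theorem \ref{thm:global}]
(1) The images of $T$ are connected components $S\subset\cS_K$ and $S'\subset\cS_{K'}$. Write them as $\Gamma\backslash(\M_1\times\{x\})$ and $\Gamma'\backslash(\M_2\times\{x'\})$ in \eqref{eq:unif}, where $\M_1,\M_2$ are connected components of $\M_\bG$. By Lemma \ref{lem:sc}, the covering $\M_1\to S$ factors through $T$, and the composite $\M_1\to T\to S'$ lifts to an isomorphism $\varphi\colon\M_1\to\M_2$. It conjugates a subgroup of finite index of $\Gamma$ into $\Gamma'$.

By Theorem \ref{thm:local}, $\varphi$ is given by an element $a\in I(\Q_p)$, possibly composed with $\iota$. So conjugation by $\varphi$ is an automorphism $\alpha$ of $I^\ad$ over $\Q_p$. By strong approximation, subgroups of finite index of $\Gamma$ are Zariski dense in $I^\ad$. Thus $\alpha$ maps a dense set of $\Q$-points to $\Q$-points, and is defined over $\Q$.

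We check that $\iota$ does not occur. In the unitary case, $I$ is the similitude group of a central simple $L$-algebra $\mathbf D'$ with an involution of the second kind. Away from $p$, this algebra has the same local invariants as $\mathbf D$. Since $\mathbf D$ is a division algebra split at $p$, the order of $\mathbf D'$ in the Brauer group is $n_0>2$. An outer $\Q$-automorphism of $I^\ad$ comes from a conjugate-linear automorphism of $\mathbf D'$. Composing it with the involution would give $\mathbf D'\cong\mathbf D'^{\mathrm{op}}$ over $L$, which is impossible.

Hence the image of $a$ lies in $I^\ad(\Q)$. The centre $Z_I$ of $I$ is $\mathbb G_m$ or $\operatorname{Res}_{L/\Q}\mathbb G_m$. By Hilbert's Theorem 90 we get $a\in I(\Q)Z_I(\Q_p)$. Moreover $Z_I(\Q_p)=Z_I(\Q)Z_I(\Z_p)$, and $Z_I(\Z_p)$ acts trivially on $\M_\bG$. So $\varphi$ is given by some $\gamma\in I(\Q)$. The image of $T$ then consists of the pairs
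\[([M,x],[\gamma M,x'])=([M,x],[M,xy]),\qquad y=x^{-1}\gamma^{-1}x'\in\bG(\A_f^p).\]

(2) For $r$ prime to $p$, let $\Gamma(r)\subset I(\Q)$ be the group of elements with similitude factor $1$ that are integral away from $p$ and congruent to $1$ modulo $r$. Strong approximation gives $\cS_{g,m}=\Gamma(m)\backslash\M$ and $\Gamma(1)/\Gamma(m)=\Sp_{2g}(\Z/m)$. The latter group acts by change of level structure. The kernel of this action is $\{\pm1\}$, because $J^0/\Z_p^\times$ acts faithfully on $\M$.

By the proof of (1), any automorphism comes from some $\gamma\in I(\Q)\cap J^0$ normalizing $\pm\Gamma(m)$. Let $l\neq p$ be a prime. The closure of the image of $\Gamma(m)$ in $\PGSp_{2g}(\Q_l)$ is an open normal subgroup of $\PGSp_{2g}(\Z_l)$. Its fixed set in the building is non-empty and bounded, so its normalizer is compact. That normalizer contains the maximal compact subgroup $\PGSp_{2g}(\Z_l)$ and hence equals it.

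After multiplying $\gamma$ by a rational number prime to $p$, we thus have $\gamma\in\GSp_{2g}(\Z_l)$ for all $l\neq p$. Its similitude factor is positive and a unit at every prime. So $\gamma\in\Gamma(1)$.
\end{proof}

\begin{example}\label{ex:perfect}
We show that Theorem \ref{thm:local} fails after perfection. Consider case (L) with $n\geq3$. Let $\Lambda$ be spanned by the $e_{i,l}$ with $l\geq0$, and put $r=g\cdot cd-n+1\geq2$. For $v\in\Lambda$ let $\bar v$ be its image in $\Lambda/\pi\Lambda=k^g$. Let $\Delta$ be a product of equations of all $\F_q$-rational hyperplanes in $k^g$.

By \cite[\S\S3.2--3.3]{PSV}, the Dieudonn\'e lattices generated by a vector $v$ with $\Delta(\bar v)\neq0$ form an irreducible open subscheme $C^\circ$ of a $J$-translate of $\M$. Each of them contains $\pi^r\Lambda$ but not $\pi^{r-1}\Lambda$. Choose $y\in\pi^{r-1}\Lambda$ outside one of these lattices, and $\varepsilon\in\Z[1/p]$ with $0<\varepsilon\deg\Delta<1$. Then
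\[v\longmapsto v+[\lambda(\bar v)]\,y,\qquad\lambda(\bar v)=\Delta(\bar v)^\varepsilon\,\bar v_1^{\,1-\varepsilon\deg\Delta},\]
defines a non-trivial automorphism $\varphi$ of the perfection of $C^\circ$. Indeed, $\varphi(M)=(1+U)M$ for any linear map $U\colon\Lambda/\pi\Lambda\to\pi^{r-1}\Lambda/\pi^r\Lambda$ with $U\bar v=\lambda(\bar v)y$. Replacing $y$ by $-y$ gives the inverse.

Let $M$ be a point of $C^\circ$ over an algebraically closed valued field, with specialization $M'\notin C^\circ$. Scale $\bar v$ to have norm one, and choose $U$ of norm $|\lambda(\bar v)|\leq1$. If $|\Delta(\bar v)|<1$, then $U$ specializes to zero. Otherwise $M'\subset\pi\Lambda$, for if not, $M'$ would contain a lattice of $C^\circ$ and be equal to it by volume. In both cases $\varphi(M)$ also specializes to $M'$.

So the extension of $\varphi$ by the identity has closed graph. Both projections of the graph are proper and bijective on geometric points, hence are isomorphisms after perfection. This gives a non-trivial automorphism of the perfection of $\M$ that preserves every component. It does not lie in $G$.
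\end{example}

\begin{remark}\label{rem:low}
Some condition on $g$ is needed. For $g=1$ and $(c,d)=(2,3)$, the space $\M$ is a single projective line, and Theorem \ref{thm:local} is false. The remaining cases are $g=2$ in case (L) and $g=2,3$ in case (S). There the results of Section \ref{sec:curves} and Proposition \ref{prop:point} hold with the same proofs, so an automorphism is still determined by its action on the set of components. However, $\cB$ is then a tree and Theorem \ref{thm:KL} is not available. We do not determine the automorphism group in these cases.
\end{remark}

\end{document}
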